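# Limits of tropicalizations of positively hyperbolic varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rincón, Vinzant and Yu proved that the tropicalization of a positively hyperbolic projective variety satisfies a non-crossing condition. We determine the dimensions in which this condition is also sufficient, when multiplicities may be scaled and an error of arbitrarily small relative degree is allowed. It is sufficient for curves and for hypersurfaces, with arbitrary valuations and in every ambient space. In each intermediate dimension it is not. For curves the proof uses branched covers to remove all obstructions to lifting. For hypersurfaces it rests on a local criterion for stability.

## 1. Introduction

A polynomial is *stable* if it has no zero with all coordinates in the open upper half-plane $\mathbb H$. Stability forces discrete structure on the coefficients. Choe, Oxley, Sokal and Wagner showed that the support of a homogeneous multiaffine stable polynomial is a matroid [COSW]. Brändén showed that over Puiseux series the valuations of the coefficients of a homogeneous stable polynomial form an M-convex function [Br10]. In three variables there is a converse, Speyer's hive theorem, which he used to give a new solution of Horn's problem [Sp05].

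Rincón, Vinzant and Yu extended this picture to all codimensions [RVY]. A projective variety of codimension $c$ is *positively hyperbolic* if no point of its affine cone has a nonzero imaginary part lying in a member of the positive Grassmannian $\mathrm{Gr}_+(c,n)$. Their main theorem says that the tropicalization of such a variety is *non-crossing*: each maximal face is parallel to the span of the indicator vectors of the blocks of a non-crossing partition of $[n]$. They proved converses for toric varieties, Bergman fans and one-dimensional fans. They asked what happens for general tropical curves, and what the right combinatorial notion of a tropical positively hyperbolic variety is [RVY, Questions 7.1 and 7.6].

An exact converse is false. Some M-convex functions do not come from stable polynomials [Br10], and the cycles of a tropical curve obstruct its lifting [Sp14], [RVY, §5]. These obstructions concern a fixed degree. We ask which constraints survive in large degree.

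Call a tropical cycle $T\subset\mathbb R^n/\mathbb R\mathbf 1$ **approximable** if for every $\varepsilon>0$ there are an integer $k\ge1$, a positively hyperbolic variety $X\subset\mathbb P^{n-1}$ over the Puiseux series, and a tropical cycle $E$ with nonnegative weights such that
$$\operatorname{trop}(X)=kT+E,\qquad \deg E\le\varepsilon k .$$
Here $kT$ is $T$ with its weights multiplied by $k$.

**Theorem 1.1.** *Let $1\le m\le n-2$. Every non-crossing tropical cycle of dimension $m$ in $\mathbb R^n/\mathbb R\mathbf 1$ is approximable if and only if $m=1$ or $m=n-2$.*

For curves the genus and the edge lengths are arbitrary, and $E$ can be taken to be a sum of lines. So Question 7.1 of [RVY] has a positive answer up to an arbitrarily small error.

For hypersurfaces the theorem is an asymptotic form of the hive theorem in any number of variables. Brändén and Huh showed that Lorentzian polynomials realize all M-convex functions [BrH]. After rescaling, stable polynomials already realize them all in the limit. The error term is necessary, as Proposition 6.2 shows.

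In the remaining dimensions the failure comes from the following fan.

**Example 1.2.** Identify $\mathbb R^5/\mathbb R\mathbf 1$ with $\mathbb R^2\times\mathbb R^2$ by $w\mapsto(w_1-w_3,w_2-w_3;\,w_4-w_3,w_5-w_3)$. Let $a_1=(1,0)$, $a_2=(0,1)$, $a_3=(-1,-1)$. Give the product of the rays $\rho$ and $\rho'$ the weight $\omega(\rho,\rho')$, where
$$\omega=\begin{pmatrix}1&1&1&0&0&0\\1&1&1&0&0&0\\1&1&0&1&1&0\\0&0&1&0&0&1\\0&0&1&0&0&1\\0&0&0&1&1&1\end{pmatrix}$$
has rows and columns indexed by $a_1,a_2,a_3,-a_1,-a_2,-a_3$. Each row and each column is a balanced weighting of the six rays, so we get a tropical surface $T_0$. In the partition attached to any of its cones, the two blocks not containing $3$ are intervals. Hence $T_0$ is non-crossing. We will see that it is not a limit of tropicalizations of any algebraic surfaces. ⋄

Section 3 treats curves. We start from a nodal curve, as in [NS, Sp14], but we do not try to lift it. We pass to branched covers on which the coordinates lift one at a time. Section 4 proves a multivariate analogue of Hutchinson's theorem [Hu], whose classical form Brändén used to reprove the hive theorem [Br10]. Section 5 applies it to hypersurfaces. Section 6 contains the obstructions. The use of the Hodge index theorem there follows Babaee and Huh [BaH].

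## 2. Preliminaries

We work over $K=\mathbb C\{\!\{t\}\!\}$ and tropicalize by taking valuations. A *tropical cycle* is a finite balanced polyhedral complex, defined over $\mathbb Q$ and taken up to refinement, with nonnegative integer weights. Its degree is its stable intersection number with tropical hyperplanes. We follow [MS] for these notions.

The substitution $t\mapsto t^\lambda$ with $\lambda\in\mathbb Q_{>0}$ dilates tropicalizations, so we may dilate $T$. We may also let $X$ be an effective cycle with positively hyperbolic components. Indeed, a multiple component can be replaced by distinct translates under $\mathbb R_{>0}^n$. By Tarski's principle, a variety whose coefficients are convergent series is positively hyperbolic if this holds for all small real $t>0$.

For $v\in\mathbb R^n\setminus\{0\}$, let $\operatorname{var}(v)$ count sign changes after zeros are deleted. Let $\overline{\operatorname{var}}(v)$ be the largest count obtainable by assigning signs to the zeros. Positive hyperbolicity in codimension $c$ means that $\overline{\operatorname{var}}(\operatorname{Im}x)\ge c$ whenever $x$ is in the affine cone and $\operatorname{Im}x\neq0$. A homogeneous polynomial is stable if and only if its hypersurface is positively hyperbolic [RVY, §2].

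Differentiation, positive scaling, identification of variables, specialization in $\overline{\mathbb H}$, and limits take stable polynomials to stable polynomials or zero [Wa]. We also use three theorems.

- **(S1)** (Hermite–Biehler.) If $p\in\mathbb C[x]$ is stable, then the coefficientwise real part of $e^{i\theta}p$ is real-rooted or zero.
- **(S2)** [Br07, Theorem 5.6] A nonzero real multiaffine $f$ is stable if and only if $\partial_af\,\partial_bf-f\,\partial_a\partial_bf\ge0$ at all real points, for all $a\ne b$.
- **(S3)** [BB, Theorem 1.1] Let $\mathcal T$ be a linear map from polynomials of degree at most $p$ in $y$ to polynomials in $y$ and new variables. Suppose that its *symbol* $\mathcal T[(y+z)^p]$ is stable. Then $\mathcal T$, acting on the variable $y$, takes stable polynomials $G(x,y)$ of degree at most $p$ in $y$ to stable polynomials or zero.

## 3. Curves

On the torus of $\mathbb P^{n-1}$ use the coordinates $z_j=-x_{j+1}/x_j$ for $j<n$, and put $z_n=-1/(z_1\cdots z_{n-1})$. Their valuations identify $\mathbb R^n/\mathbb R\mathbf 1$ with $\{\varphi\in\mathbb R^n:\sum\varphi_j=0\}$. A tropical curve is non-crossing exactly when its edges have directions $e_i-e_j$ in these coordinates.

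### 3.1. Sectorial curves

A **sectorial curve** consists of a smooth connected real projective curve $Y$ for which $Y(\mathbb C)\setminus Y(\mathbb R)$ has two components, a choice $Y^+$ of one of them, and real rational functions $z_1,\dots,z_n$ with product $-1$. We require that each $z_j$ is a positive constant or maps $Y^+$ into $\mathbb H$, and that
$$\arg z_1+\dots+\arg z_n=\pi\quad\text{on }Y^+.$$

A nonconstant $z_j$ is real only on $Y(\mathbb R)$. It is unramified there, and increasing for the boundary orientation. At a real point where all $z_j$ are finite and nonzero, exactly one of them is negative. We call the other real points *special*. At a special point $p$ the vector $\operatorname{ord}_pz$ equals some $e_i-e_j$, and the other $n-2$ functions are positive.

**Lemma 3.1.** *The image of a sectorial curve in $\mathbb P^{n-1}$ is positively hyperbolic.*

*Proof.* Put $y_j=(-1)^{j-1}x_j$. On $Y^+$ the arguments of $y_j/y_1=z_1\cdots z_{j-1}$ increase weakly within $[0,\pi]$. Hence $\operatorname{var}(\operatorname{Im}y)\le1$ for every representative $y$ of the point with $\operatorname{Im}y\ne0$. The same holds on the conjugate half, and on the whole affine cone by semicontinuity. Therefore $\overline{\operatorname{var}}(\operatorname{Im}x)=n-1-\operatorname{var}(\operatorname{Im}y)\ge n-2$. ∎

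### 3.2. Nodal models

A **model** is a finite family of sectorial curves $(Y_v,z_v)$ with positions $\varphi(v)\in\mathbb Z^n$, $\sum_j\varphi_j(v)=0$, in which some special points are glued in pairs. The resulting nodal curve is denoted $X_0$. The unglued special points are its *ends*.

Let $p\in Y_v$ be glued to $p'\in Y_{v'}$, and put $s=\operatorname{ord}_pz_v$. We require $\varphi(v')=\varphi(v)+s$. We also require real local coordinates $\xi$ at $p$ and $\xi'$ at $p'$, with positive imaginary part on the chosen halves, such that
$$z_{j,v}=\xi^{s_j}A_j(\xi),\qquad z_{j,v'}=(-\xi')^{-s_j}B_j(\xi'),\qquad A_j(0)=B_j(0)\ne0\tag{1}$$
for all $j$.

The *tropical curve* of the model has a segment $[\varphi(v),\varphi(v')]$ for each node and a ray $\varphi(v)+\mathbb R_{\ge0}\operatorname{ord}_pz_v$ for each end. All of these have weight one.

**Lemma 3.2.** *Let $T$ be a non-crossing tropical curve whose vertices are lattice points, and let $\varepsilon>0$. There is a model with tropical curve $kT+E$, where $E$ is a sum of at most $\varepsilon k$ lines.*

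*Proof.* Subdivide the bounded edges into unit segments, and replace an edge of weight $\mu$ by $\mu$ parallel edges. At each vertex, read an outgoing direction $e_i-e_j$ as an arc $i\to j$. By balancing, these arcs decompose into simple directed cycles. Split the vertex accordingly.

For a vertex $v$ with cycle $(c_1,\dots,c_r)$, take $Y_v=\mathbb P^1$, $Y_v^+=\mathbb H$ and real points $p_1<\dots<p_r$. Put
$$z_{c_1}=-\frac{x-p_1}{x-p_r},\qquad z_{c_i}=\frac{x-p_i}{x-p_{i-1}}\quad(2\le i\le r),$$
and let the other $z_j$ equal $1$. This curve is sectorial, and its special points give the outgoing directions at $v$.

Let $\mathcal E$ be the set of bounded edges, each given an orientation. For $e\in\mathcal E$ from $v$ to $v'$, choose local coordinates and define $A_j,B_j$ as in (1). Both $A_j(0)$ and $B_j(0)$ are negative if $s_j=-1$, and both are positive otherwise. So $\mu_e=(B_j(0)/A_j(0))_j$ is a positive vector whose entries have product $1$.

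To remove this mismatch, take a copy $(v,\gamma)$ of $Y_v$ for each $\gamma\in\{1,\dots,R\}^{\mathcal E}$, with functions $z_v\prod_e\mu_e^{-\gamma_e}$. Along $e$, glue $(v,\gamma)$ to $(v',\gamma+\mathbf 1_e)$ whenever both exist. Now (1) holds. The tropical curve is $R^{|\mathcal E|}T+R^{|\mathcal E|-1}\sum_eL_e$, where $L_e$ is the line containing $e$. Take $R$ large. ∎

### 3.3. Mixing two coordinates

Fix a model, distinct indices $c,l\in[n]$, and integers $r,k\ge1$. Put
$$h(\zeta)=\sum_{\rho=1}^r\frac{\zeta}{\zeta+\rho},\qquad u_v=h(z_{c,v})-r\varphi_c(v).$$
The function $h$ maps $\mathbb H$ to $\mathbb H$ and $[0,\infty]$ to $[0,r]$, with $h(0)=0$ and $h(\infty)=r$. By (1), the $u_v$ agree at the nodes and define a morphism $u:X_0\to\mathbb P^1$. Choose $U$ so that $|u|\le U$ at every real point where $z_c\in[0,\infty]$. These points include all special points.

Choose a real rational function $g$ of degree $k$ that maps $\mathbb H$ to $\mathbb H$. Its critical values are not real. After adding a real constant, they differ from those of every nonconstant $u_v$. After precomposing with an automorphism of $\mathbb H$, we have $g^{-1}([-U,U])\subset(0,\infty)$. Define
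$$X_0'=\{(p,w)\in X_0\times\mathbb P^1: g(w)=u(p)\},\qquad z_l'=z_lw,\quad z_c'=z_c/w,$$
and $z'_j=z_j$ for the other $j$. Positions and local coordinates at nodes are pulled back from $X_0$. We call this operation **$(c,l)$-mixing**.

**Lemma 3.3.** *Mixing turns a model with tropical curve $\Gamma$ into a model with tropical curve $k\Gamma+E$, where $E$ is a sum of lines that does not depend on $k$. No nonconstant function becomes constant. The function $z'_l$ is nonconstant over every component on which $z_c$ is nonconstant.*

*Proof.* If $z_{c,v}$ is constant, the preimage of $Y_v$ consists of $k$ copies of $Y_v$, and $w$ is a positive constant on each.

Otherwise the preimage $Y_v'$ is smooth, by the condition on critical values. It is connected, being an ample divisor in $Y_v\times\mathbb P^1$. The fibre over a real point consists of $k$ distinct real points. So the preimage of $Y_v^+$ is a half of $Y'_v$, and $w$ maps it into $\mathbb H$.

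On this half, $\arg z_c-\arg w$ is a bounded harmonic function. At a boundary point with $w<0$ we have $|u|>U$, and hence $z_c<0$. So the boundary values are nonnegative away from finitely many points, and the function is nonnegative.

The zeros and poles of $w$ lie over non-special points. Thus $z'_c$ and $z'_l$ are nonconstant, and both have positive argument. The sum of the arguments is unchanged, so $Y_v'$ is sectorial.

Over each special point the cover is unramified and $w$ is positive. Since $u$ agrees at the nodes, (1) persists. The only new ends are the $\deg u_v$ zeros and $\deg u_v$ poles of $w$ on each $Y'_v$. They contribute $\deg u_v$ copies of the line through $\varphi(v)$ in direction $e_l-e_c$. ∎

Call a model **full** if every $z_j$ is nonconstant on every component. Each component has some nonconstant $z_c$. Hence mixing once for each ordered pair $(c,l)$ makes any model full, and further mixing keeps it full.

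### 3.4. Smoothing

Let $\mathcal X\to\Delta$ be a proper flat analytic family of curves over a disc, with a real structure and central fibre $X_0$. We shrink $\Delta$ freely.

A *near-function* on $\mathcal X$ is a collection of meromorphic functions $f_\alpha$ on an open cover, compatible with the real structure, whose ratios are holomorphic units equal to $1$ on $X_0$. It has a well-defined divisor. It determines a line bundle $L$, a meromorphic section of $L$, and a trivialization of $L|_{X_0}$. A near-function is *exact* if it is a single meromorphic function.

A **smoothing** of a model is such a family, together with near-functions $Z_1,\dots,Z_n$ of product $-1$, satisfying the following conditions.

- Near each node the family is $\xi\xi'=-t$.
- The near-function $t^{-\varphi_j(v)}Z_j$ restricts to $z_{j,v}$ on $Y_v$.
- The horizontal part of the divisor of $Z_j$ is $\sum_p\operatorname{ord}_p(z_j)\Sigma_p$, where the $\Sigma_p$ are disjoint real sections through the ends.

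Every model has a smoothing. Take the product family away from the nodes and glue in the necks $\xi\xi'=-t$. For $j<n$, define $Z_j$ as $t^{\varphi_j(v)}z_{j,v}$ away from the nodes and as
$$t^{\varphi_j(v)}\xi^{s_j}\bigl(A_j(\xi)+B_j(\xi')-A_j(0)\bigr)$$
on a neck. By (1) this is a near-function. Put $Z_n=-1/(Z_1\cdots Z_{n-1})$.

**Lemma 3.4.** *Suppose that a full model has a smoothing in which $Z_1,\dots,Z_{l-1}$ are exact, where $l<n$. If $r$ is large enough, then for every $k$ its $(n,l)$-mixing has a smoothing in which $Z_1,\dots,Z_l$ are exact.*

*Proof.* By fullness, $M_0=u^*\mathcal O(1)$ has degree at least $r$ on every component. Take $r$ larger than the degree of the dualizing sheaf on every component. Then $H^1(X_0,M_0)=0$ by duality. Extend $M_0$ to a real line bundle $M$ on $\mathcal X$, using real sections through the poles of $u$.

After clearing denominators, the equation $g(w)=u$ reads $\sum_{a=0}^k\theta_aw^a=0$. The sections $\theta_a\in H^0(X_0,M_0)$ have no common zero. Let $L$ be the line bundle of $Z_l$. Then $M\otimes L^a$ restricts to $M_0$. By cohomology and base change, $\theta_a$ extends to a section $\Theta_a$ of $M\otimes L^a$, which we may average to make real.

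Let $W$ be the tautological section of $L^{-1}$ on the $\mathbb P^1$-bundle compactifying $L^{-1}$. Define $\mathcal X'$ in this bundle by
$$\sum_{a=0}^k\Theta_aW^a=0.$$
Its central fibre is $X_0'$. It is finite over $\mathcal X$, and étale over the nodes and the ends.

In the given trivializations, $W$ is a near-function on $\mathcal X'$ that restricts to $w$. Its divisor consists of disjoint real sections through the simple zeros and poles of $w$. Put $Z'_l=Z_lW$ and $Z'_n=Z_n/W$, and pull back the other $Z_j$. This is a smoothing. The product $Z_lW$ is a section of $L\otimes L^{-1}$, so it is exact. ∎

**Lemma 3.5.** *If a full model has a smoothing in which all $Z_j$ are exact, then its tropical curve is the tropicalization of a positively hyperbolic curve.*

*Proof.* Let $t>0$ be small, and let $Y$ be a connected component of the fibre over $t$. On a real neck $\xi\xi'=-t$, the coordinates $\xi$ and $\xi'$ increase together. So the boundary orientations of the $Y_v(\mathbb R)$ glue to an orientation of $Y(\mathbb R)$.

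Each $Z_j$ is nonconstant on $Y$. Its zeros are simple and real, and it is increasing at each of them, because they lie near ends. Hence the topological degree of $Z_j:Y(\mathbb R)\to\mathbb P^1(\mathbb R)$ equals the algebraic degree of $Z_j$. It follows that $Z_j$ is real only on $Y(\mathbb R)$. This counting argument is the interlacing criterion of [KS].

Thus $Y(\mathbb C)\setminus Y(\mathbb R)$ has two components. Let $Y^+$ be the one containing a point close to a fixed point of some $Y_v^+$. At that point all $Z_j$ lie in $\mathbb H$, and the sum of their arguments is close to $\pi$. So every $Z_j$ maps $Y^+$ into $\mathbb H$. The sum of the arguments is continuous and congruent to $\pi$ modulo $2\pi$, so it equals $\pi$. By Lemma 3.1 the image of $Y$ is positively hyperbolic.

The family $\mathcal X$ is projective over $\Delta$. Its generic fibre is therefore an algebraic curve over the convergent Laurent series, and $Z$ pushes it forward to a cycle with positively hyperbolic components.

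The valuation of $Z$ equals $\varphi(v)$ at points that specialize to non-special points of $Y_v$. On the annulus of a node, and on the punctured disc of an end, it is affine with the primitive slope $\operatorname{ord}_pz_v$. So the tropicalization of the cycle, with its weights, is the tropical curve of the model [BPR]. ∎

**Theorem 3.6.** *Every non-crossing tropical curve is approximable, with $E$ a sum of lines.*

*Proof.* Dilate the curve and apply Lemma 3.2. Mix for all ordered pairs to get a full model, and choose a smoothing. Apply Lemma 3.4 for $l=1,\dots,n-1$. Then $Z_1,\dots,Z_{n-1}$ are exact, hence so is $Z_n$, and Lemma 3.5 applies.

We have mixed $n^2-1$ times. At each step the added lines are fixed before $k$ is chosen, so their relative degree can be made as small as we like. ∎

## 4. A local criterion for stability

For $F:\mathbb Z^n\to\mathbb C$ and $\beta\in\mathbb Z^n$, the **window** of $F$ at $\beta$ is
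$$\sum_{\gamma\in\{0,\dots,4\}^n}\binom4{\gamma_1}\cdots\binom4{\gamma_n}F(\beta+\gamma)\,x^\gamma .$$

**Theorem 4.1.** *Suppose that the support of $F$ is a finite M-convex subset of $\mathbb Z^n_{\ge0}$ and that every window of $F$ is stable or zero. Then*
$$\sum_\alpha8^{-(\alpha_1^2+\dots+\alpha_n^2)}F(\alpha)\,x^\alpha$$
*is stable.*

The key is a statement in one variable, with complex coefficients and an absolute constant.

**Lemma 4.2.** *Let $a_0,\dots,a_d$ be nonzero complex numbers, and put $a_j=0$ for all other $j$. If every window of $(a_j)$ is stable or zero, then $p=\sum8^{-j^2}a_jx^j$ is stable.*

*Proof.* By differentiation, $\sum_{i}\binom qi a_{j+i}x^i$ is stable or zero for all $j$ and all $q\le4$.

*Real coefficients.* Call an index $0<j<d$ *weak* if $4a_j^2<|a_{j-1}a_{j+1}|$. Call the other indices in $[0,d]$ *strong*. The case $q=2$ gives $a_j^2\ge a_{j-1}a_{j+1}$. So $a_{j-1}a_{j+1}<0$ when $j$ is weak.

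Rescaling $a_j\mapsto A\rho^ja_j$ with $A,\rho>0$ affects neither the hypothesis nor weakness. Suppose that $j+1$ is weak, that $q\in\{3,4\}$ and $j+q\le d$, and rescale so that $|a_j|=|a_{j+q}|=1$. The $q$ real roots of the corresponding polynomial have product $\pm1$. So the sum of their inverse squares is at least $q$, which gives $qa_{j+1}^2+(q-1)|a_{j+2}|\ge1$. Since $4a_{j+1}^2<|a_{j+2}|$, we get
$$|a_{j+2}|>1/4.\tag{2}$$
If $j+2$ were also weak, the two weakness inequalities would give $|a_{j+2}|<1/4$ under the normalization for $q=3$. So no two consecutive indices are weak.

Let $\psi$ be the piecewise linear function interpolating $\log|a_j|$ at the strong indices. Then $\log|a_j|\le\psi(j)$ for all $j$.

Let $0<j<d$ be strong, with neighbouring strong indices $j-s$ and $j+s'$, where $s,s'\in\{1,2\}$. Rescale so that $\psi$ vanishes at both neighbours. The second difference of $\psi$ at $j$ is then $-(1/s+1/s')\log|a_j|$. If $s=s'=1$, then $|a_j|\ge1/2$. Otherwise $|a_j|>1/4$, by (2) or its mirror image. So all second differences of $\psi$ are at most $\log8$. Those of $\Psi(j)=\psi(j)-j^2\log8$ are at most $-\log 8$.

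For a strong index $0<j<d$, put $\log R_j=(\Psi(j-1)-\Psi(j+1))/2$. Take $R_0$ very small and $R_d$ very large. The $R_j$ increase with $j$. On $|x|=R_j$ the $j$th term of $p$ dominates all the others together, since $2\sum_{i\ge1}8^{-i^2/2}<1$.

Let $j<j'$ be consecutive strong indices. If $j'=j+1$, then $p$ changes sign on one of the intervals $(R_j,R_{j'})$ and $(-R_{j'},-R_j)$. If $j'=j+2$, it changes sign on both, because $a_ja_{j+2}<0$. Thus $p$ has $d$ real roots.

*Complex coefficients.* Let $\bar p$ be $p$ with conjugated coefficients, and put $p_\theta=e^{i\theta}p+e^{-i\theta}\bar p$. By (S1) and the real case, $p_\theta$ is real-rooted for generic $\theta$. By continuity it is real-rooted or zero for all $\theta$.

If some $p_\theta$ is zero, then $p$ is a multiple of a real-rooted polynomial. Otherwise $|p|\ne|\bar p|$ throughout $\mathbb H$, so $p$ or $\bar p$ is stable. In the second case all roots of $p$ lie in $\overline{\mathbb H}$. Their sum is a positive multiple of $-a_{d-1}/a_d$, whose imaginary part is nonpositive by the case $q=1$. So all roots are real. ∎

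*Proof of Theorem 4.1.* For $0\le l\le n$ and $\beta\in\mathbb Z^{n-l}$, put
$$f_{l,\beta}=\sum_{\alpha\in\mathbb Z^l}\ \sum_{\gamma\in\{0,\dots,4\}^{n-l}}8^{-\sum\alpha_i^2}\prod_i\binom4{\gamma_i}F(\alpha,\beta+\gamma)\,x^{(\alpha,\gamma)}.$$
We show by induction on $l$ that these polynomials are stable or zero. The case $l=0$ is the hypothesis.

Write $f_{l,\beta}=\sum_j8^{-j^2}A_jx_l^j$. Then $f_{l-1,(j,\beta)}=\sum_i\binom4iA_{j+i}x_l^i$ is stable or zero. Differentiating four times shows that each $A_j$ is stable or zero.

By the exchange axiom, the intersection of an M-convex set with a box projects onto an interval in each coordinate. So the indices $j$ with $A_j\ne0$ form an interval. Specialize the variables other than $x_l$ to any points of $\mathbb H$. The nonzero $A_j$ stay nonzero, and Lemma 4.2 applies after a shift of the index and a positive rescaling of $x_l$. ∎

## 5. Hypersurfaces

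We first realize polytopes and then deduce the general case. Write $x^I=\prod_{i\in I}x_i$ and $(c)_v=c(c-1)\cdots(c-v+1)$.

### 5.1. Newton polytopes

**Lemma 5.1.** *Let $0\le r\le N$. If all coefficients $\epsilon(I)$ are real and close enough to $1$, then $\sum_{I\subset[N],\,|I|=r}\epsilon(I)x^I$ is stable.*

*Proof.* The cases $r=0$ and $r=N$ are trivial. Let $\sigma_s$ be the elementary symmetric polynomials, and put $D_s=\sigma_s^2-\sigma_{s-1}\sigma_{s+1}$. We need a strengthened Turán inequality, of the kind used in [AB].

Let a superscript $(i)$ denote omission of $x_i$. From $s\sigma_s=\sum_ix_i\sigma_{s-1}^{(i)}$ and $\sigma_s=\sigma_s^{(i)}+x_i\sigma_{s-1}^{(i)}$ we get
$$(s+1)D_s=\sigma_s^2+\sum_ix_i^2D_{s-1}^{(i)}.$$
By induction, $(s+1)D_s\ge\sum_{|I|=s}(x^I)^2$ at real points.

When $\epsilon\equiv1$, the expression in (S2) is $D_{r-1}$ in the remaining $N-2$ variables. It is at least $\mu^2/r$, where $\mu=\max_{|I|=r-1}|x^I|$. Perturbing $\epsilon$ adds small multiples of monomials $x^Ix^J$ with $(|I|,|J|)$ equal to $(r-1,r-1)$ or $(r,r-2)$. Each of these has absolute value at most $\mu^2$. In the second case, move an element of $I\setminus J$ into $J$ to see this. So (S2) still applies. ∎

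**Lemma 5.2.** *Let $q,c\ge0$ be integers. If all $\epsilon(I)$ are real and close enough to $1$, then $\sum_{I\subset[q]}\epsilon(I)\,(c)_{|I|}\,x^Iy^{q-|I|}$ is stable.*

*Proof.* The polynomial $\sum_v\binom qv(c)_v\tau^v$ is a reversed Laguerre polynomial, and its roots are simple and negative. The numbers $\omega_v=\binom{2L}{L-v}/\binom{2L}L$ tend to $1$ as $L\to\infty$. Fix $L\ge q$ so large that $\sum_v\binom qv(c)_v\omega_v^{-1}\tau^v$ still has only negative roots. Then the operator $y^{q-v}\mapsto(c)_v\omega_v^{-1}y^{q-v}$ has a stable symbol.

Apply Lemma 5.1 in degree $L$ and $q+2L$ variables, with coefficients $\epsilon(I\cap[q])$. Set the last $2L$ variables equal to $y$ and divide by $y^{L-q}$. This shows that $\sum_{I\subset[q]}\epsilon(I)\omega_{|I|}x^Iy^{q-|I|}$ is stable. Now apply the operator and (S3). ∎

For a positive integer $M$, define a smoothed cutoff by
$$b(l)=0\quad(l<0),\qquad b(l)=\frac{M!}{l!\,M^{M-l}}\quad(0\le l\le M),\qquad b(l)=1\quad(l\ge M).$$
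It satisfies $b(l-1)=b(l)\min(l,M)/M$ for $l\ge0$.

**Lemma 5.3.** *For each $N$ there is an $M$ such that, for all integers $c_1,\dots,c_N\ge0$ and $0\le D\le N$, the polynomial*
$$\sum_{I\subset[N],\,|I|=D}\ \prod_{j=1}^Nb\bigl(c_j-|I\cap[j]|\bigr)\,x^I\tag{3}$$
*is stable or zero.*

*Proof.* Suppose there is a counterexample for every $M$. Along a subsequence, $D$ is constant and each $c_j$ is constant or tends to infinity. Call $j$ *near* in the first case and *far* in the second.

For $0\le v\le N$ and large $M$, we have $b(c_j-v)=b(c_j)\theta_j^v\lambda_j(v)$ with $\theta_j>0$. For near $j$, take $\theta_j=1/M$ and $\lambda_j(v)=(c_j)_v$. For far $j$, take $\theta_j=\min(c_j,M)/M$, so that $\lambda_j(v)\to1$. The factors $\theta_j$ are absorbed by rescaling the variables. We may therefore replace $b(c_j-v)$ by $\lambda_j(v)$ in (3).

Put
$$G_p=\sum_{I\subset[p]}\prod_{j\le p}\lambda_j(|I\cap[j]|)\,x^Iy^{p-|I|},$$
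so that $G_0=1$. Let $p$ be zero or near, and let $q$ be the next near index. Then $G_q$ is the image of $G_p$ under the operator
$$y^{p-v}\mapsto\sum_{J\subset\{p+1,\dots,q\}}\ \prod_{p<j\le q}\lambda_j(v+|J\cap[j]|)\,x^Jy^{q-v-|J|}.$$
Its symbol is obtained by setting $x_1=\dots=x_p=z$ in a polynomial of the form in Lemma 5.2, with $c=c_q$ and $\epsilon\to1$. By (S3) and induction, $G_p$ is stable for all near $p$ once $M$ is large.

Finally, let $p$ be the last near index, or zero if there is none. Then (3) is the image of $G_p$ under the analogous operator with $q=N$, in which we keep only the terms with $v+|J|=D$ and set $y=1$. Its symbol is stable by Lemma 5.1. So (3) is stable or zero for large $M$, a contradiction. ∎

For an integral polymatroid $r$ on $[n]$, let
$$P_r=\{\alpha:\alpha(S)\le r(S)\text{ for all }S,\ \alpha([n])=r([n])\}$$
be its base polytope, where $\alpha(S)=\sum_{i\in S}\alpha_i$. Its lattice points form an M-convex set. Let $r_0(S)$ be the number of two-element subsets of $[n]$ that meet $S$. Then $P_{r_0}$ is the permutohedron.

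**Proposition 5.4.** *For each $n$ there is an integer $\kappa$ with the following property. For every integral polymatroid $r$ on $[n]$, the polytope $P_{r+\kappa r_0}$ is the Newton polytope of a stable polynomial with nonnegative coefficients.*

*Proof.* Take $M$ from Lemma 5.3 for $N=4n$. Put $\kappa=2M+8n$ and $\rho=r+\kappa r_0$. Define
$$F(\alpha)=\prod_{\emptyset\ne S\subsetneq[n]}b\bigl(\rho(S)-\alpha(S)\bigr)$$
when $\alpha([n])=\rho([n])$, and $F(\alpha)=0$ otherwise. The support of $F$ is $P_\rho\cap\mathbb Z^n$. By Theorem 4.1 it suffices to check the windows.

Suppose that the box $\beta+\{0,\dots,4\}^n$ contains a point $\alpha$ of the support. Call $S$ *active* if its factor is not identically $1$ on the box. Then $\rho(S)-\alpha(S)<M+4n$. For active $S$ and $S'$,
$$\begin{aligned}\kappa\,|S\setminus S'|\,|S'\setminus S|&\le\rho(S)+\rho(S')-\rho(S\cup S')-\rho(S\cap S')\\&\le\rho(S)+\rho(S')-\alpha(S)-\alpha(S')<\kappa.\end{aligned}$$
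So the active sets form a chain. Renumber so that they are initial segments.

The window is now (3) with the variables identified in consecutive groups of four. Here $D=\rho([n])-\beta([n])$, while $c_{4|S|}=\rho(S)-\beta(S)\ge0$ for active $S$, and $c_j=M+N$ for all other $j$. Hence the window is stable. ∎

### 5.2. Arbitrary valuations

**Theorem 5.5.** *Every non-crossing tropical hypersurface is approximable.*

*Proof.* For $f=\sum c_\alpha x^\alpha\in K[x]$, put $h_f(w)=\max_\alpha(\alpha\cdot w-\operatorname{val}c_\alpha)$. Its weighted corner locus is $-\operatorname{trop}V(f)$.

Let $T$ be a non-crossing hypersurface of degree $d$. After dilation it lies in the hyperplanes $w_i-w_j=c$ with $c\in\mathbb Z$ and $|c|\le R$, for some integer $R$. Write $-T$ as the corner locus of a convex piecewise linear function $h$ with integer slopes [MS, §3.3]. Normalize so that $h(0)=0$ and the least slope in each coordinate is zero. The coordinates of every slope then sum to $d$.

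For $\mathbf m\in\mathbb Z^n$ and $i\ne j$, put
$$\delta_{ij}(\mathbf m)=h(\mathbf m+e_i)+h(\mathbf m+e_j)-h(\mathbf m)-h(\mathbf m+e_i+e_j).$$
On a unit lattice cube, $h$ is affine on each simplex given by an ordering of the coordinates. So $\delta_{ij}(\mathbf m)$ is the weight of the corner locus at $\mathbf m+\eta$, for generic $\eta\in(0,1)^n$ whose largest coordinates are $\eta_i=\eta_j$. In particular $\delta_{ij}\ge0$. Thus $h$ is submodular, nondecreasing and integer-valued on $\mathbb Z^n$.

*Step 1: a polymatroid.* Fix a large integer $N$. For $S\subset[n]\times[N]$, let $\mathbf m(S)_j$ be the largest $a$ with $(j,a)\in S$, or $0$ if there is none. Then $r(S)=h(\mathbf m(S))$ is a polymatroid of rank $Nd$. This follows because $\mathbf m(S\cup S')=\mathbf m(S)\vee \mathbf m(S')$ and $\mathbf m(S\cap S')\le \mathbf m(S)\wedge \mathbf m(S')$.

Let $\Phi(w)$ be the support function of $P_r$ evaluated at $(w_j-a)_{(j,a)}$.

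*Step 2: the function $\Phi-(N-2B)h$ is convex, where $B=(n+1)(R+1)$.* It suffices to compare weights at a generic point $w$ of a hyperplane $w_i-w_j=c$ with $c\in\mathbb Z$ and $|c|\le R$.

The ties among the numbers $w_l-a$ are between $(i,a)$ and $(j,a-c)$. Put $\mathbf m^a=\lceil w-(w_i-a)\mathbf 1\rceil-\mathbf 1$. Let $\overline{\mathbf m}^a$ be obtained by moving each coordinate to the nearest point of $[0,N]$. By the greedy algorithm, the weight of $\Phi$ at $w$ is
$$\sum_{a:\ a,\,a-c\in[N]}\delta_{ij}(\overline{\mathbf m}^a).$$
The weight of $h$ at $w$ is $\delta_{ij}(\mathbf m^a)$, for every $a$. All terms are nonnegative, so it is enough to show that $\delta_{ij}(\overline{\mathbf m}^a)=\delta_{ij}(\mathbf m^a)$ when $B<a\le N-B$.

For such $a$, the $i$th and $j$th coordinates of the four points defining $\delta_{ij}$ lie in $[n(R+1),\,N-n(R+1)]$. By pigeonhole, some open interval of length $R+1$ inside $[N-n(R+1),N]$ contains no coordinate of $\mathbf m^a$. Let $V$ index the coordinates above this interval.

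Consider the convex region where every coordinate in $V$ exceeds every other coordinate by more than $R$. No wall of $h$ in this region involves one index in $V$ and one outside. So the mixed derivatives of $h$ between $V$ and its complement vanish there.

Lowering the coordinates above $N$ to $N$ changes only coordinates in $V$, and it stays in the region. Hence it does not change $\delta_{ij}$. The same argument allows us to raise the negative coordinates to $0$.

The slopes of $\Phi-(N-2B)h$ are nonnegative, by the normalization of $h$, and their coordinates sum to $2Bd$. So its corner locus has degree at most $2Bd$.

*Step 3: specialization.* Apply Proposition 5.4 to $\ell r$, for a large integer $\ell$, and substitute $x_{(j,a)}=t^ax_j$. The result is a homogeneous stable polynomial $f$ over $K$. There is no cancellation, since the coefficients are nonnegative.

Therefore $h_f=\ell\Phi+\kappa\Phi_0$. Here $\Phi_0$ comes from $r_0$ and has degree $\binom{nN}2$, and $\kappa$ does not depend on $\ell$. It follows that $\operatorname{trop}V(f)=kT+E$ with
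$$k=\ell(N-2B),\qquad \deg E\le2Bd\,\ell+\kappa\binom{nN}2 .$$
Choose first $N$ and then $\ell$ large. ∎

## 6. Obstructions

The following result completes the proof of Theorem 1.1.

**Theorem 6.1.** *Let $2\le m\le n-3$. There is a non-crossing fan of dimension $m$ that is not approximable, even if the varieties $X$ are not required to be positively hyperbolic.*

*Proof.* Let $T$ consist of the points $w$ with $(w_1,\dots,w_5)\in T_0$ and $w_{m+3}=\dots=w_n$, with the weights of Example 1.2. The coordinates $w_6,\dots,w_{m+3}$ are free. In each associated partition all blocks but one are intervals, so $T$ is non-crossing.

Let $Y$ be the smooth toric surface with rays $\pm a_1,\pm a_2,\pm a_3$ and boundary divisors $D_\rho$. An $m$-dimensional tropical cycle $Z$ defines a symmetric form $q_Z$ on
$$N^1(Y\times Y)=N^1(Y)\oplus N^1(Y).$$
For nef classes $A$ and $B$, it is the stable intersection number of $Z$ with their tropical hypersurfaces and with the hyperplanes $w_i=w_3$ for $6\le i\le m+3$. Tropical intersection theory [FS], [MS, §§3.6, 6.7] gives three facts.

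- We have $\|q_Z\|\le C\deg Z$ for a constant $C$, because intersection numbers are monotone in the polytopes.
- The form $q_T$ vanishes on each summand, and its pairing between the two summands is $(D_\rho,D_{\rho'})\mapsto\omega(\rho,\rho')$.
- The form $q_{\operatorname{trop}X}$ is a nonnegative combination of the intersection forms of irreducible surfaces in $Y\times Y$ that meet the torus. These are obtained by cutting $X$ with generic hyperplanes $x_i=c_ix_3$ and projecting.

The form of such a surface has at most one positive eigenvalue, by the Hodge index theorem. It is nonnegative on $(A,B)$ whenever $B$ is nef and $A$ is nef or a boundary divisor. Once normalized by an ample class, these forms lie in a bounded set.

Suppose that $T$ is approximable. By compactness and Carathéodory's theorem, $q_T$ is then a finite sum of nonzero forms $q_s$ with the same two properties, each positive on ample classes.

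Nef classes span, so each $q_s$ vanishes on both summands. Its number of positive eigenvalues is therefore the rank of its pairing between them. So this pairing is a product $\alpha_s\otimes\beta_s$, and we may take both factors positive on ample classes. Then $\rho\mapsto\alpha_s(D_\rho)$ and $\rho\mapsto\beta_s(D_\rho)$ are nonnegative balanced weightings of the six rays, and $\omega=\sum_s\alpha_s\otimes\beta_s$.

For a balanced weighting $\alpha$, the number $\delta(\alpha)=\alpha(a_i)-\alpha(-a_i)$ does not depend on $i$. The matrix in Example 1.2 gives
$$\sum_s\delta(\alpha_s)\delta(\beta_s)=\omega(a_1,a_1)-\omega(a_1,-a_1)-\omega(-a_1,a_1)+\omega(-a_1,-a_1)=1.$$
So for some $s$ the numbers $\delta(\alpha_s)$ and $\delta(\beta_s)$ are both positive or both negative. In the first case $\omega(a_3,a_3)>0$. In the second, $\omega(-a_1,-a_1)>0$. Both entries are zero, which is a contradiction. ∎

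We finish by showing that the error term in Theorem 5.5 cannot be dropped. Let $S_8$ be the binary matroid on the vectors
$$u=e_0,\qquad v=e_1+e_2+e_3,\qquad a_s=e_s,\qquad b_s=e_0+e_s\qquad(s=1,2,3).$$
Let $P$ be its base polytope. The case $k=1$ of the next statement is in [BG].

**Proposition 6.2.** *For no $k\ge1$ is $kP$ the Newton polytope of a stable polynomial. Hence no multiple of the tropical hypersurface of $P$ is the tropicalization of a positively hyperbolic hypersurface.*

*Proof.* The second statement follows from the first by taking an initial form [RVY, Proposition 4.1]. Suppose that $f$ is stable with Newton polytope $kP$. After scaling, its coefficients are positive at all lattice points of $kP$ [COSW, Br10]. Let $f_{pq}$ be the coefficient of $x_u^{k-p}x_v^q$ in $f$. The polynomials $f_{00}$, $f_{10}$ and $f_{11}$ are nonzero.

The stable polynomial $f_{00}$ is homogeneous of degree $k$ in each pair $(x_{a_s},x_{b_s})$. The ratios $\zeta_s=x_{a_s}/x_{b_s}$ range independently over $\mathbb C\setminus(-\infty,0]$. So the roots in one ratio stay real while the other ratios vary in an open set, and they are therefore constant. Hence $f_{00}$ dehomogenizes to $A_1(\zeta_1)A_2(\zeta_2)A_3(\zeta_3)$, where each $A_s$ has $k$ negative roots.

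The ratio of two consecutive nonzero coefficients of a real stable polynomial, with respect to one variable, maps the product of upper half-planes into a closed half-plane bounded by $\mathbb R$. Restrict this ratio to a line through a real point in a generic positive direction. Its order at that point must be $-1$, $0$ or $1$. So the multiplicities of the two coefficients at a real point differ by at most one.

Applying this twice gives $\operatorname{mult}f_{11}\ge\operatorname{mult}f_{00}-2$ at every real point. The right side is invariant under rescaling the three pairs. So the same bound holds for the part $g$ of $f_{11}$ that has degree $k$ in each pair.

Consider $Q=g/f_{00}$ as a rational function of $(\zeta_1,\zeta_2,\zeta_3)$. Its Laurent expansion at any triple of roots has no term of total degree below $-2$. So no term of its partial fraction expansion has a pole in all three variables. Thus $Q$ is a sum of functions of two variables, and the alternating sum of its values on $\{0,\infty\}^3$ is zero.

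These eight points correspond to the transversals $I$ of the three pairs. The value of $Q$ is positive if $I\cup\{v\}$ is a basis, and zero otherwise. But $I\cup\{v\}$ is a basis exactly when $I$ contains an odd number of the $b_s$. So the alternating sum is nonzero, a contradiction. ∎

## 7. Questions and future directions

Theorem 1.1 describes the approximable cycles completely for curves and hypersurfaces. In the other dimensions it gives only an obstruction, and that obstruction does not involve hyperbolicity.

**Question 7.1.** Suppose that a non-crossing tropical cycle is approximable by algebraic varieties. Is it approximable by positively hyperbolic ones?

Our proof of Proposition 5.4 uses compactness and gives no useful bound on $\kappa$.

**Question 7.2.** How fast must $\kappa$ grow with $n$? In Theorems 3.6 and 5.5, can $\deg E$ stay bounded as $k\to\infty$?
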